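\documentclass[12pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\bn}{\mathbf n}
\newcommand{\bU}{\mathbf U}
\newcommand{\EE}{\mathcal E}
\newcommand{\DD}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\sE}{\mathsf E}
\newcommand{\jx}{\langle x\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks[2]
\title[Effective dynamics of Jones--Roberts waves]{Effective dynamics of
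Jones--Roberts solitary waves in a slowly varying condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We consider the Gross--Pitaevskii equation in two and three dimensions, with a
scalar potential of order one that varies on the scale $h^{-1}$. We prove that a
solitary wave riding on a background of density $n$ and velocity $U$ moves as a
Landau quasiparticle. Its position and momentum follow the Hamiltonian
$n^{2-d/2}\sE(n^{(d-3)/2}\xi)+U\cdot\xi$, where $\sE$ is the energy--momentum
relation of the free waves, up to times of order $h^{-1}\log(1/h)$. For exact
data and bounded slow times, the error is $O(\sqrt h)$ in the energy norm and
$O(h)$ in the macroscopic position and momentum. The background may be the ground
state of a harmonic trap or a time-dependent compressible flow, and the wave may
contain vortices. We assume only that the wave is a nondegenerate local minimizer
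of the energy at fixed momentum. This holds for all planar minimizers of large
momentum, so the result is unconditional for these vortex pairs. The proof uses
no dispersive or virial estimate. The errors linear in the radiation are shown to
be time derivatives of gauge-invariant functionals.
\end{abstract}
\maketitle

\section{Introduction}
In dimension $d\in\{2,3\}$ the defocusing Gross--Pitaevskii equation
\[
 iu_t+\tfrac12\Delta u+(1-|u|^2)u=0
\]
carries a family of localized waves $Q(x-ct)$, first computed by Jones and Roberts
\cite{JR}. They are the counterparts of the dark soliton on the line. A slow wave
is a vortex pair in the plane and a vortex ring in space. A wave moving almost at
the sound speed $1$ is a density depression without zeros. For any field $w$ write
\[
 \eta(w)=1-|w|^2,\qquad j(w)=\Im(\bar w\nabla w),\qquad
 \tau_{kl}(w)=\Re(\partial_k\bar w\,\partial_lw).
\]
By a \emph{solitary wave} we mean a nonconstant solution of
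\begin{equation}\label{tw}
 -\Delta Q-2\eta(Q)Q+2ic\cdot\nabla Q=0,\qquad 0<|c|<1,
\end{equation}
with finite energy. Gravejat \cite{Gra} proved that such a $Q$ is smooth, tends at
infinity to a constant of modulus one, and satisfies
\begin{equation}\label{decay}
 |\nabla Q|+|\eta(Q)|\le C\jx^{-d}.
\end{equation}
If $\theta_Q$ is a smooth function equal to the phase of $Q$ outside a ball, the
energy and momentum are
\[
 E(Q)=\tfrac12\int|\nabla Q|^2+\eta(Q)^2,\qquad
 P(Q)=\int\big(j(Q)-\nabla\theta_Q\big).
\]
Integrals without a domain are over $\R^d$, repeated indices are summed, and
$\langle f,g\rangle=\Re\int\bar fg$.

Condensates in the laboratory are not uniform, and they flow. In the physics
literature a solitary wave is then treated as a quasiparticle in Landau's sense.
Its energy, computed in a uniform fluid with the local density and velocity, is
used as a Hamiltonian \cite{KP,SM,IK}. Our aim is to derive this rule from the
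equation, over distances on which the background and the wave both change by
order one.

\subsection{Background flows and the perturbation}
Let $0<h\le1$, write $(s,y)=(ht,hx)$ for the slow variables, and consider
\begin{equation}\label{gp}
 iu_t+\tfrac12\Delta u=\big(V(ht,hx)+|u|^2\big)u .
\end{equation}
A \emph{background} is a family of solutions $\Psi_h$ without zeros, defined for
$s\in J$, where $J=[0,S]$ or $J=[0,\infty)$. Its density and velocity are
\[
 \bn(t,x)=n_h(s,y)=|\Psi_h|^2,\qquad \bU(t,x)=U_h(s,y)=\Im(\nabla\Psi_h/\Psi_h).
\]
We allow two kinds.
\begin{itemize}
\item[(E)] \emph{Extended flows.} The functions $V,n_h,1/n_h,U_h$ and all their
derivatives are bounded on $J\times\R^d$, uniformly in $h$. Moreover
$(n_h,U_h)=(n,U)+O(h)$ in $C^1(J\times\R^d)$ for some $(n,U)$.
\item[(T)] \emph{The harmonic trap.} Here $V=|y|^2-1$, $J=[0,\infty)$, and $\Psi_h$
is the positive stationary ground state. We put $n=1-|y|^2$ and $U=0$ for $|y|<1$.
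\end{itemize}
Every static potential with bounded derivatives and $\sup V<0$ has a background of
type (E), with $n=-V$ and $U=0$ (Lemma~\ref{lem:static}). For $V=0$, smooth
irrotational solutions of the compressible Euler equations without vacuum give
time-dependent examples, on a slow interval independent of $h$ \cite{Gre,AC}.

We write $u=\Psi_hv$. A datum has \emph{finite energy} if $\nabla v,\eta(v)\in L^2$
in case (E), and if $u\in\Sigma=\{u\in H^1:|x|u\in L^2\}$ in case (T). The distance
from $v$ to a profile $\Phi$ centered at $a$ is defined by
\begin{equation}\label{dist}
 \dist_t(v;\Phi,a)^2=\inf_{\gamma\in\R}\Big\{\int\bn|\nabla(w-\Phi)|^2
 +\bn^2\big(|w|^2-|\Phi|^2\big)^2+\int_{B_1}|w-\Phi|^2\Big\},
\end{equation}
where $w=e^{-i\gamma}v(a+\cdot)$ and the weight is $\bn(t,a+\cdot)$.

\subsection{The effective equations}
The linearization of \eqref{tw} and the derivative of the momentum are
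\[
 L\zeta=-\Delta\zeta-2\eta(Q)\zeta+4\Re(\bar Q\zeta)Q+2ic\cdot\nabla\zeta,
 \qquad P'\zeta=-2\langle\zeta,i\nabla Q\rangle .
\]
Let $X$ be the space of $\zeta\in H^1_{\rm loc}$ with
\[
 \|\zeta\|_X^2=\|\nabla\zeta\|_2^2+\|\Re(\bar Q\zeta)\|_2^2+\|\zeta\|_{L^2(B_1)}^2<\infty .
\]
The form $\LL(\zeta,\zeta')=\langle L\zeta,\zeta'\rangle$ and the map $P'$ extend
continuously from $C_c^\infty$ to $X$, with $iQ$ as a null direction of both; see
\eqref{hess}. We abbreviate $\LL(\zeta)=\LL(\zeta,\zeta)$.

\begin{definition}\label{def}
A solitary wave is \emph{nondegenerate} if $\LL(\zeta)\ge0$ on $\ker P'\subset X$,
with equality only on the real span of $iQ,\partial_1Q,\dots,\partial_dQ$. A
\emph{stable branch} is a family $(Q_q)_{q\in\mathcal B}$ of nondegenerate waves,
indexed by an open set $\mathcal B\subset\R^d$, with $P(Q_q)=q$. It is required to
be continuous, modulo translations, for the distance \eqref{dist} with $\bn=1$.
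\end{definition}

Proposition~\ref{prop:branch} shows that every nondegenerate wave lies on a stable
branch, and that $\sE(q)=E(Q_q)$ is smooth. We normalize $Q_q\to1$ at infinity and
$\int x\,\eta(Q_q)^2=0$. In a fluid of density $m$ the wave with momentum $\xi$ and
its energy are
\[
 \Phi_{m,\xi}(x)=Q_q(\sqrt m\,x),\qquad H_0(m,\xi)=m^{2-d/2}\sE(q),\qquad
 q=m^{(d-3)/2}\xi .
\]
Adding the Doppler shift gives Landau's Hamiltonian and the reduced equations
\begin{equation}\label{ode}
 H(s,y,\xi)=H_0(n(s,y),\xi)+U(s,y)\cdot\xi,\qquad
 A'=\partial_\xi H(s,A,\Xi),\quad \Xi'=-\partial_yH(s,A,\Xi).
\end{equation}

\subsection{The finite-time theorem}
Put $G=\R^d$ in case (E). In case (T) let $G$ be any closed ball $\{|y|\le r\}$
with $r<1$.

\begin{theorem}[Effective dynamics]\label{thm:main}
Fix a background of type {\rm(E)} or {\rm(T)}, the set $G$, a stable branch and a
compact set $K\subset\mathcal B$. There are $C,\kappa>0$ with the following
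property. Let $(A,\Xi)$ solve \eqref{ode} on $[0,s_*]\subset J$, with
\[
 A(s)\in G,\qquad n(s,A(s))^{(d-3)/2}\,\Xi(s)\in K .
\]
Let $u=\Psi_hv$ solve \eqref{gp} with a datum of finite energy, and put
\[
 \delta_0=\dist_0\big(v(0);\Phi_{n(0,A(0)),\Xi(0)},A(0)/h\big),\qquad
 \sigma=\delta_0+\sqrt h .
\]
If $\sigma\le\kappa$, there are $C^1$ functions $a(t),\xi(t)$ on
$0\le t\le T_h=h^{-1}\min\{s_*,\kappa\log(1/\sigma)\}$ such that, with
$m(t)=\bn(t,a(t))$,
\begin{align}
 \dist_t\big(v(t);\Phi_{m(t),\xi(t)},a(t)\big)&\le C(\delta_0+\sqrt h)\,e^{Cht},
 \label{main1}\\
 |ha(t)-A(ht)|+|\xi(t)-\Xi(ht)|&\le C(\delta_0+h)\,e^{Cht}.\label{main2}
\end{align}
\end{theorem}

For the exact datum $u(0)=\Psi_h(0)\,\Phi_{n(0,A(0)),\Xi(0)}(\cdot-A(0)/h)$ we have
$\delta_0=0$. The two errors are then $O(\sqrt h)$ and $O(h)$ on bounded slow
intervals. For any $\epsilon>0$ they are $O(h^{1/2-\epsilon})$ and
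$O(h^{1-\epsilon})$ up to $T_h$ if $\kappa$ is decreased. No symmetry is imposed on
the data or on an extended background, and $U$ need not be subsonic.

\begin{corollary}[Vortex pairs]\label{cor:pairs}
Let $d=2$. There is $q_*>0$ such that the minimizers of the energy at fixed momentum
$q$, with $|q|>q_*$, form a stable branch. Theorem~\ref{thm:main} therefore holds
for them with no spectral assumption.
\end{corollary}

We deduce this from results of Chiron and Pacherie in Section~\ref{sec:pairs}. For
the other planar waves, and in dimension three, nondegeneracy is a hypothesis that
we do not verify.

\subsection{Two examples of the reduced motion}
\emph{Refraction of a vortex pair.}
Let $d=2$ and let the background be static. On the branch of
Corollary~\ref{cor:pairs}, $\sE$ is an increasing function of $|q|$ with
$\sE=2\pi\log|q|+O(1)$ \cite{CP3}. The quantity $e=n(A)\sE(q)$ is conserved, so the
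pair widens as it enters a region of lower density. By Maupertuis' principle its
path is a geodesic of the metric
\[
 n(y)\,\big[\sE^{-1}(e/n(y))\big]^2\,|dy|^2 .
\]
If $e>\sE(q_*)\sup n$, the orbit never leaves the branch. In case (E) the theorem
then applies for the full logarithmic time. In the trap, \eqref{ident} below gives
$\partial_mH_0=\frac12\|\nabla\Phi\|_2^2$ and $\Xi\cdot\partial_\xi H_0>0$, so
\[
 (A\cdot\Xi)'=\Xi\cdot\partial_\xi H_0+2|A|^2\partial_mH_0>0 .
\]
The orbit therefore leaves each disc $G$ in finite slow time. The theorem follows
the pair through the condensate, up to any fixed distance from the Thomas--Fermi
edge.

\emph{Exchange of energy with a flow.}
Along \eqref{ode} the continuity equation gives
\begin{equation}\label{exchange}
 \frac{d}{ds}H_0=-n\,\partial_mH_0\,\dv U-\partial_{\xi_k}H_0\,(\partial_kU_l)\,\Xi_l .
\end{equation}
Thus compression and strain do work on the wave. For $d=3$ and $U=0$ the conserved
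quantity is $\sqrt{n(A)}\,\sE(\Xi)$. This is the law proposed for small vortex rings
by Konotop and Pitaevskii \cite{KP}.

\subsection{Relation to previous work}
Busch and Anglin \cite{BA} and Konotop and Pitaevskii \cite{KP} derived particle
laws formally for dark solitons on the line. Ivanov and Kamchatnov \cite{IK}
included a background flow. Smirnov and Mironov \cite{SM} gave a formal ray
description of planar Jones--Roberts waves, whose motion on an inhomogeneous
background has since been observed in a fluid of light \cite{BR}.

Our starting point is the theorem of Holmer and Malik \cite{HM1}. They justify the
Hamiltonian law for one-dimensional gray solitons, with the rates and the time scale
obtained here. Their field couples to the momentum density, so the constant
background remains a solution. Their solutions have no zeros, and their proof rests
on virial estimates for the explicit profile \cite{HM2}. We keep their scheme of a
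modulated energy and a momentum balance. Here the potential is scalar, the
background moves, and the profile may vanish, is not explicit and decays
algebraically. We do not treat $d=1$.

For bright solitons, which decay exponentially on a zero background, effective
dynamics go back to Bronski and Jerrard \cite{BJ}; see also \cite{FGJS,HZ}. For
existence of the waves \eqref{tw} see \cite{BGS,Mar,CM,GLQW}, and for orbital
stability of the set of minimizers see \cite{CM}. Jerrard and Smets \cite{JS}
derived the motion of point vortices in an inhomogeneous condensate. Recent
constructions of solutions following vortex laws include \cite{dPJM,dPJMW}. In
those results the vortex cores are separated by, or curved on, a macroscopic
length. A solitary wave has the size of a few cores, or a fixed multiple of it, and
moves at a fixed fraction of the sound speed. We know of no earlier derivation of
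its law of motion in dimension $d\ge2$.

The factorization $u=\Psi_hv$ comes from Lassoued and Mironescu \cite{LM}. Testing
the current against divergence-free fields is standard in vortex dynamics \cite{JS}.
Coordinates that separate the phase at infinity were used for these waves in
\cite{LWZ,CP2}. The main step is to replace the virial estimate. The modulated
energy changes at the rate $h$ times a linear functional of the radiation, and the
obvious bound on that functional gives nothing at time $1/h$. As in classical
averaging, we write it as a time derivative. The natural primitive is a symplectic
pairing with a slowly decaying function, which is not controlled by the energy. We
replace it by a gauge-invariant functional of the density and current, whose
derivative is given by the exact local conservation laws.

Section~\ref{sec:flow} records these laws, and Section~\ref{sec:hess} contains the
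linear theory. Sections~\ref{sec:mod}--\ref{sec:corr} treat modulation, coercivity
and averaging. They are combined in Section~\ref{sec:close} to prove
Theorem~\ref{thm:main}.

\subsection{Disclosure on use of AI}
This paper was researched and written by Claude, an AI system. Its proofs have not
been reviewed by a human.

\section{The relative flow and its balance laws}\label{sec:flow}
The background satisfies $\bn_t+\dv(\bn\bU)=0$, and $v=u/\Psi_h$ solves
\begin{equation}\label{veq}
 v_t+\bU\cdot\nabla v=iR,\qquad R=\frac1{2\bn}\dv(\bn\nabla v)+\bn\,\eta(v)v .
\end{equation}
Its energy is $\EE=\frac12\int\bn|\nabla v|^2+\bn^2\eta(v)^2$.

\begin{proposition}\label{prop:flow}
For each datum of finite energy, \eqref{gp} has a unique solution for $ht\in J$. It
lies in $C_t\Sigma$ in case {\rm(T)}, and $v-v(0)\in C_tH^1$ in case {\rm(E)}. The
densities of $v$ satisfy, in distributions,
\begin{align}
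 \eta_t+\bU\cdot\nabla\eta&=\bn^{-1}\dv(\bn j),\label{mass}\\
 \partial_tj_k+\bU\cdot\nabla j_k+j_l\partial_k\bU_l
 &=-\bn^{-1}\partial_l(\bn\tau_{kl})-\tfrac12\eta^2\partial_k\bn\notag\\
 &\qquad+\partial_k\Big[\bn\eta-\tfrac12\bn\eta^2-\frac{\dv(\bn\nabla\eta)}{4\bn}\Big],
 \label{current}\\
 \dot\EE&=-\int\bn\,\partial_k\bU_l\,\tau_{kl}+\tfrac12\bn^2\eta^2\dv\bU .\label{energy}
\end{align}
\end{proposition}

\begin{proof}
For smooth solutions \eqref{mass} is immediate. The term $iR$ contributes
$\partial_k\Re(\bar vR)-2\Re(\bar R\partial_kv)$ to $\partial_tj_k$, and
\begin{align*}
 \Re(\bar vR)&=-(4\bn)^{-1}\dv(\bn\nabla\eta)-\tfrac12|\nabla v|^2+\bn\eta(1-\eta),\\
 2\Re(\bar R\partial_kv)&=\bn^{-1}\partial_l(\bn\tau_{kl})
 -\tfrac12\partial_k|\nabla v|^2-\tfrac12\bn\,\partial_k\eta^2 .
\end{align*}
This gives \eqref{current}. The term $iR$ does not change $\EE$. The transport term
and the equation for $\bn$ then give \eqref{energy}.

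In case (T) the problem is globally well posed in $\Sigma$ and conserves
$\int\frac12|\nabla u|^2+V|u|^2+\frac12|u|^4$ \cite[Section~9.2]{Caz}. By the
equation for $\Psi_h$ this equals $\EE-\frac12\int\bn^2$, first for
$u\in C_c^\infty$ and then on $\Sigma$ by density. So $\EE$ is conserved, which is
\eqref{energy} with $\bU=0$.

In case (E) we follow \cite{Gal}. Write $v(0)=w+H^1$ with $w$ bounded and
$\nabla w,\eta(w)\in H^\infty$. Then $f=u-\Psi_hw$ solves an $H^1$-subcritical
equation with smooth bounded coefficients and a source in $H^\infty$. Strichartz
estimates give local well-posedness in $H^1$ and persistence of regularity.
Identity \eqref{energy} bounds $\EE$ on finite intervals. The $L^2$ identity gives
$\frac d{dt}\|f\|_2\le C(1+\|\eta(v)\|_2)$. Hence $\|f\|_{H^1}$ stays finite. In
both cases the identities pass to energy solutions by smooth approximation.
\end{proof}

\begin{lemma}\label{lem:static}
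Let $n$ be smooth with $n\ge n_*>0$ on a ball of radius $2r$. Let $0<\psi\le C_0$
solve $\frac{h^2}2\Delta_y\psi=(\psi^2-n)\psi$ there. Then $\psi=\sqrt n+O(h^2)$ in
every $C^k$ norm on the concentric ball of radius $r$.
\end{lemma}

\begin{proof}
Take a ball of radius $Ch$ on which the first Dirichlet eigenvalue of
$-\frac{h^2}2\Delta$ is $n_*/2$, with eigenfunction $\varphi$ of maximum one. For
$0<\mu^2<n_*/2$ the function $\mu\varphi$ is a strict subsolution. Increasing $\mu$
shows that $\psi^2\ge n_*/2$ at the center. Next let $\psi_N=\sqrt n+O(h^2)$ be the
formal power series solution, truncated so that its residual is $O(h^N)$. Then
\[
 \big(-\tfrac{h^2}2\Delta+\psi^2+\psi\psi_N+\psi_N^2-n\big)(\psi-\psi_N)=O(h^N),
\]
and the potential is at least $n_*/4$ for small $h$. Exponential barriers give
$\psi-\psi_N=O(h^N)$ in the interior. Elliptic estimates lose $h^{-k}$ in $C^k$, and
$N$ is arbitrary.
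\end{proof}

In the trap $\Psi_h\le1$ by the maximum principle. So the bounds in (E) hold on a
fixed neighborhood of $G$, and $\bn$ is bounded everywhere. For a bounded static
potential with $n=-V\ge n_*$, a solution exists between the constant sub- and
supersolutions $\sqrt{\inf n}$ and $\sqrt{\sup n}$. The lemma shows that it is of
type (E).

\section{The Hessian and the solitary branch}\label{sec:hess}
Let $\HH^N$ be the space with norm $\|\jx^{1/2}f\|_{H^N}$. Let $\dot\HH^N$ consist of
the $f$ with $\jx^{-1/2}f\in L^2$ and $\nabla f\in\HH^{N-1}$. Throughout, $N\ge5$.
We use three standard facts, valid because $d\ge2$.

First, if $\nabla f\in\HH^{N-1}$, Hardy's inequality gives a unique constant
$f_\infty$ with $f-f_\infty\in\dot\HH^N$. Functions in $\dot\HH^N$ are bounded and
tend to zero at infinity. Second, $\jx$ is an $A_2$ weight, so Mikhlin multipliers
are bounded on the spaces $\HH^k$ \cite{KW}. Third, Morrey's inequality gives
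\begin{equation}\label{morrey}
 |f(x)-f(0)|\le C|x|^{1/4}\|\nabla f\|_{L^2\cap L^\infty(B_{|x|})} .
\end{equation}
Applying this to a mollification of $f$ yields
\begin{equation}\label{hardy}
 \|fg\|_2\le C\big(\|\nabla f\|_2+\|f\|_{L^2(B_1)}\big)\|g\|_{\HH^2}.
\end{equation}

\subsection{The quadratic form}
It is convenient to allow any density $m>0$. Put
\[
 E_m(w)=\tfrac12\int|\nabla w|^2+m\eta(w)^2,\qquad \cS=E_m-c\cdot P,
\]
so that $\nabla\cS(w)=-\Delta w-2m\eta(w)w+2ic\cdot\nabla w$. Let $Q$ be a rescaled
solitary wave, with $\nabla\cS(Q)=0$ and $|c|^2<m$. Now $L$ denotes the linearization
of $\nabla\cS$ at $Q$, and $\rho=|Q|^2$. By \eqref{decay} and elliptic estimates,
$\nabla Q$, $\eta(Q)$ and all their derivatives are $O(\jx^{-2})$. In particular
they lie in $\HH^N$.

The function $\eta(Q)\in L^2$ is not zero, since otherwise the phase would be
harmonic and $Q$ constant. So we can choose $0\le\omega\in C_c^\infty$ with
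$\int\omega\,\nabla\rho\otimes\nabla\rho$ invertible. Define
$\Theta=(\Theta_0,\dots,\Theta_d)$ by
\begin{equation}\label{theta}
 \Theta_0(w)=\Im\int\omega\bar Qw,\qquad
 \Theta_k(w)=\int\omega\,\partial_k\rho\,(|w|^2-\rho).
\end{equation}
Its derivative $\Theta'$ at $Q$ is invertible on the span of $iQ$ and the
$\partial_kQ$. Fix $R_0\ge1$ such that $B_{R_0}$ contains the support of $\omega$
and $|Q|\ge\frac12$ outside $B_{R_0}$. Let $\chi$ be a smooth cutoff equal to $0$ on
$B_{R_0}$ and to $1$ outside $B_{2R_0}$.

Let $\theta$ be real with $\nabla\theta\in L^2$, and let $z\in H^1$. Then
$\zeta=i\theta Q+z$ belongs to $X$, by \eqref{hardy}. Conversely each $\zeta\in X$
has the \emph{canonical splitting}
\[
 \theta=\chi\Im(\zeta/Q),\qquad z=\zeta-i\theta Q,
\]
for which $\|\nabla\theta\|_2+\|z\|_{H^1}$ is equivalent to $\|\zeta\|_X$. Cutting
off $\theta$, after subtracting its mean on a large annulus, shows that
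$C_c^\infty+\R iQ$ is dense in $X$. For $w=Q+z$,
\begin{equation}\label{poly}
\begin{aligned}
 E_m(e^{i\theta}w)&=\tfrac12\int|\nabla w+iw\nabla\theta|^2+m\eta(w)^2,\\
 P(e^{i\theta}w)&=P(Q)+\int2\Im(\bar z\nabla Q)+j(z)-\eta(w)\nabla\theta .
\end{aligned}
\end{equation}
These are polynomials in $(\nabla\theta,z)$. Since $Q$ is critical, their expansion
gives $E_m'\zeta=c\cdot P'\zeta$ and
\begin{equation}\label{hess}
\begin{aligned}
 P'\zeta&=\int2\Im(\bar z\nabla Q)-\eta(Q)\nabla\theta,\\
 \LL(\zeta)&=\int|\nabla z|^2-2m\eta(Q)|z|^2+4m(\Re\bar Qz)^2-2c\cdot j(z)
 +\rho|\nabla\theta|^2\\
 &\qquad+2\big(\Im(\bar Q\nabla z+\bar z\nabla Q)-2c\Re(\bar Qz)\big)\cdot\nabla\theta .
\end{aligned}
\end{equation}
These identities hold for compactly supported pairs, and the right sides ignore
constants in $\theta$. By density they define the extensions to $X$, and they are
valid for every splitting. For $\zeta=Q(\beta+i\vartheta)$ supported in
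$|x|>R_0$, the equation for $Q$ reduces \eqref{hess} to
\begin{equation}\label{exterior}
 \LL(\zeta)=\int\rho|\nabla\beta|^2+\rho|\nabla\vartheta|^2+4m\rho^2\beta^2
 +4\beta\,\mathbf j\cdot\nabla\vartheta,\qquad \mathbf j=j(Q)-\rho c .
\end{equation}

Let $X^N$ consist of the $\zeta$ whose canonical splitting has
$\nabla\theta\in\HH^{N-1}$ and $z\in\HH^N$. Let $X_*^N$ consist of the functionals
$\zeta\mapsto\langle f,z\rangle+\int F\cdot\nabla\theta$ with $f\in\HH^{N-2}$ and
$F\in\HH^{N-1}$, with the quotient norm. It contains the components of $P'$ and
$\Theta'$.

\begin{lemma}\label{lem:linear}
\textup{(i)} If $g\in X$ and $\LL(g,\cdot)\in X_*^N$, then $g\in X^N$.

\textup{(ii)} If $Q$ is nondegenerate, there are $\kappa_0,C>0$ with
\[
 \LL(\zeta)\ge\kappa_0\|\zeta\|_X^2-C\big(|P'\zeta|^2+|\Theta'\zeta|^2\big).
\]

\textup{(iii)} If $Q$ is nondegenerate, then for $\ell\in X_*^N$, $b\in\R^d$ and
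$b'\in\R^{d+1}$ the system
\begin{equation}\label{bordered}
 \LL(g,\cdot)=\ell+\mu\cdot P'+\mu'\cdot\Theta',\qquad P'g=b,\qquad\Theta'g=b'
\end{equation}
has a unique solution $(g,\mu,\mu')\in X^N\times\R^d\times\R^{d+1}$, bounded in terms
of the data.

The same statements hold if the weight is omitted from $X^N$ and $X_*^N$.
\end{lemma}

\begin{proof}
(i) Elliptic regularity gives $g\in H^N_{\rm loc}$. Outside $B_{2R_0}$ write
$g=Q(\beta+i\vartheta)$. By \eqref{exterior},
\[
 -\dv(\rho\nabla\beta)+4m\rho^2\beta+2\mathbf j\cdot\nabla\vartheta=\Re(\bar Qf),
 \qquad \dv\mathbf G=0,\quad \mathbf G=\rho\nabla\vartheta+2\beta\mathbf j-F .
\]
Apply interior estimates on unit balls to $\beta$ and to $\vartheta$ minus its local
mean, and sum. This gives $\beta\in H^N$ and $\nabla\vartheta\in H^{N-1}$ outside
$B_{3R_0}$, which is the unweighted statement.

Let $\chi_1$ vanish on $B_{3R_0}$ and equal one near infinity. Testing with
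$i\chi_1Q\in X$ shows that $\int\nabla\chi_1\cdot\mathbf G=0$. Hence
$\nabla\chi_1\cdot\mathbf G$ is the divergence of a compactly supported $H^{N-1}$
field. Also $\rho-1$, $\mathbf j+c$ and their derivatives are $O(\jx^{-2})$. It
follows that $(\beta_1,\vartheta_1)=\chi_1(\beta,\vartheta)$ solves
\[
 (-\Delta+4m)\beta_1-2c\cdot\nabla\vartheta_1=f_1\in\HH^{N-2},\qquad
 \dv(\nabla\vartheta_1-2\beta_1c)=\dv F_1,\quad F_1\in\HH^{N-1}.
\]
At frequency $k$ the determinant of this system is, up to sign,
\[
 |k|^2(|k|^2+4m)-4(c\cdot k)^2\ge|k|^2\big(|k|^2+4(m-|c|^2)\big).
\]
By Cramer's rule, the maps from $f_1$ to $(1-\Delta)(\beta_1,\nabla\vartheta_1)$ and
from $F_1$ to $((1-\Delta)\beta_1,\nabla\vartheta_1)$ are Mikhlin multipliers. Thus
$\beta_1\in\HH^N$ and $\nabla\vartheta_1\in\HH^{N-1}$.

(ii) The integrand of \eqref{exterior} is positive definite for large $|x|$, because
$|c|^2<m$. On a ball, $\LL$ differs from $\int|\nabla\zeta|^2$ by a compact form. A
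quadratic partition of unity therefore gives $\kappa_1>0$ such that
$\LL(\zeta_i)\ge\kappa_1\|\zeta_i\|_X^2-o(1)$ whenever $\zeta_i\rightharpoonup0$. If
(ii) fails, there are unit vectors $\zeta_i\rightharpoonup\zeta$ with
$\limsup\LL(\zeta_i)\le0$, $P'\zeta=0$ and $\Theta'\zeta=0$. Write
$\LL(\zeta_i)=\LL(\zeta)+\LL(\zeta_i-\zeta)+o(1)$. Since $\LL(\zeta)\ge0$, we get
$\LL(\zeta)=0$ and $\zeta_i\to\zeta$ strongly. Nondegeneracy and $\Theta'\zeta=0$
force $\zeta=0$, a contradiction.

(iii) The $\partial_kQ$ are linearly independent, so $P'$ is onto. It vanishes on the
symmetry directions, where $\Theta'$ is invertible. Hence $(P',\Theta')$ is onto. By
(ii) and the Lax--Milgram theorem, \eqref{bordered} has a unique solution with
$g\in X$. Now apply (i) and the closed graph theorem.
\end{proof}

\subsection{Dependence on the parameters}
Write $\lambda=(m,\xi)$ and $p=\xi/m$. Then $P(\Phi_\lambda)=p$ and
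$H_0=mE_m(\Phi_\lambda)$. Let $c=c(\lambda)$ be the velocity of $\Phi_\lambda$, and put
\[
 T_{kl}=\int\tau_{kl}(\Phi_\lambda),\qquad M=\int\eta(\Phi_\lambda)^2,\qquad
 E_\lambda=E_m(\Phi_\lambda).
\]

\begin{proposition}\label{prop:branch}
Every nondegenerate wave lies on a stable branch. On a stable branch the map
$\lambda\mapsto(c,\Phi_\lambda,\nabla\Phi_\lambda,\eta(\Phi_\lambda))$ is smooth into
$\R^d\times L^\infty\times\HH^N\times\HH^N$ for every $N$. Moreover
\begin{equation}\label{ident}
 T_{kl}=(E_\lambda-c\cdot p)\delta_{kl}+p_kc_l,\qquad \partial_\xi H_0=c,\qquad
 \partial_mH_0=E_\lambda-c\cdot p+\tfrac12mM .
\end{equation}
On a compact set of parameters, $\omega$, $R_0$ and the constants in
Lemma~\ref{lem:linear} can be chosen uniformly. For data smooth in $\lambda$, the
canonical splitting of the solution of \eqref{bordered} is smooth in $\lambda$.
\end{proposition}

\begin{proof}
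Fix a nondegenerate $Q$, with parameter $\lambda_0$. For small $\zeta\in X^N$ put
$\Upsilon(\zeta)=e^{i\theta}(Q+z)$, using the canonical splitting. By \eqref{poly} the
derivative $(\cS\circ\Upsilon)'(\zeta)$ is the functional given by
\[
 f=e^{-i\theta}\nabla\cS(\Upsilon),\qquad F=j(\Upsilon)+c\,\eta(\Upsilon).
\]
It is a polynomial map of $(\zeta,m,c)$ into $X_*^N$. Consider the system
\[
 (\cS\circ\Upsilon)'(\zeta)=\mu'\cdot\Theta',\qquad P(\Upsilon(\zeta))=p,\qquad
 \Theta(\Upsilon(\zeta))=0
\]
for $(\zeta,c,\mu')$. Its linearization is \eqref{bordered}. The implicit function
theorem gives a solution, smooth in $\lambda$ near $\lambda_0$. It is also locally
unique in the unweighted space.

The differential of $\Upsilon$ is $\zeta'\mapsto e^{i\theta}(\zeta'+i\theta'z)$, which
is pointwise invertible. The preimages of $i\Upsilon$ and $\partial_k\Upsilon$ lie in
$X$ and are close to $iQ$ and $\partial_kQ$. The left side of the first equation
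vanishes on them by invariance, so $\mu'=0$. Hence $\nabla\cS(\Upsilon)=0$.

Multiplication by $1+\chi(\Upsilon/Q-1)$ identifies the spaces $X$ and $X^N$ of $Q$
with those of $\Upsilon$; here we use \eqref{hardy}. After this identification
$\LL$, $P'$ and $\Theta'$ depend smoothly on $\lambda$. So Lemma~\ref{lem:linear}(ii)
and (iii) persist, with locally uniform constants and smooth dependence. In
particular the new waves are nondegenerate.

Now take a stable branch through $Q$, and let $\lambda\to\lambda_0$. After a
translation and a phase change, $\Phi_\lambda\to Q$ in the energy distance, and
$\Theta(\Phi_\lambda)=0$. Testing the profile equation shows that the velocities
converge. Solitary waves are uniformly bounded in every $C^k$
\cite[Lemma~2.1]{BGS}, so $\nabla\Phi_\lambda$ and $\eta(\Phi_\lambda)$ are bounded in
every $H^k$. By interpolation they converge in every $H^k$. Writing $\Phi_\lambda/Q$
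in polar form outside $B_{R_0}$, we find $\Phi_\lambda=\Upsilon(\zeta)$ with
$\zeta\to0$ in the unweighted space. So the branch agrees locally with the one
constructed above. The limit at infinity and the centroid of $\eta^2$ are smooth in
$\lambda$, so the normalization preserves smoothness.

Finally let $\mathsf p=j(Q)-\nabla\theta_Q\in L^1$. Varying $Q$ by $Y\cdot\nabla Q$
with $Y\in C_c^\infty$ gives
\[
 \int\partial_lY_k(\tau_{kl}-\mathsf p_kc_l)
 -\dv Y\,\big(\tfrac12|\nabla Q|^2+\tfrac m2\eta^2-c\cdot\mathsf p\big)=0,
\]
since the terms containing $\nabla\theta_Q$ cancel. Letting $Y$ tend to a linear field
gives the formula for $T$. Criticality gives $dE_\lambda=\frac12M\,dm+c\cdot dp$,
which yields the other two identities.
\end{proof}

\section{Modulation and the balance of momentum}\label{sec:mod}
Fix an orbit $(A,\Xi)$ as in Theorem~\ref{thm:main}. Let $\Lambda$ be a compact set of
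parameters containing a fixed neighborhood of all the possible values of
$(n(s,A),\Xi)$. Constants depend only on the background, $G$, the branch and $K$, and
$h$ is small.

Let $\varepsilon>0$; it will be fixed in Section~\ref{sec:coer}. Choose $r_1>0$ so small
that the $4r_1$-neighborhood of $G$ lies in the region where the bounds (E) hold, and
$n_h$ oscillates there by at most $\varepsilon$ on balls of radius $2r_1$. Choose
$0<r_0<r_1/2$ and a smooth nonincreasing radial function $\phi$ with
\[
 \phi=1\ \text{on }B_{2r_0},\qquad \operatorname{supp}\phi\subset B_{r_1},\qquad
 |y||\nabla\phi|\le\varepsilon .
\]
Define vector fields $Z_1,\dots,Z_d$ by
\[
 (Z_i)_k=\frac1{d-1}\,\partial_l\big(\phi^2(\delta_{ik}y_l-y_k\delta_{il})\big).
\]
They are divergence free and equal to the basis vectors $\mathbf e_i$ on $B_{2r_0}$.
Also $|Z_i-\phi^2\mathbf e_i|\le4\varepsilon$. We measure the momentum of the solution by
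\begin{equation}\label{pdef}
 p_i(t)=\int Z_i(hx-A(ht))\cdot j(v(t,x))\,dx .
\end{equation}

\subsection{Coordinates near the wave}
Fix $t$, $\lambda\in\Lambda$, a phase $\gamma$, and a center $a$ with
$|ha-A(ht)|\le r_0$. Put $Q=\Phi_\lambda$ and $w=e^{-i\gamma}v(t,a+\cdot)$. Let
$\delta^2$ be the expression in braces in \eqref{dist}. From now on $x$ is measured
from $a$, and $\phi,Z_i$ are evaluated at $hx+ha-A(ht)$. They are supported in
$\Omega=B_{2r_1/h}$ and are constant on $\Omega_0=B_{r_0/h}$.

\begin{lemma}\label{lem:coord}
If $\delta$ is small, then $w=e^{i\theta}(Q+z)$ on $\Omega$, where $\theta$ is real
and vanishes on $B_{R_0}$, and
\[
 \|\nabla\theta\|_{L^2\cap L^\infty(\Omega)}+\|\jx^{-1/4}\theta\|_{L^\infty(\Omega)}
 +\|z\|_{H^1(\Omega)}\le C\delta .
\]
The constant does not depend on $\varepsilon$.
\end{lemma}

\begin{proof}
Let $r$ be the mollification of $w-Q$ at unit scale, and put $w_1=Q+r$. The weight
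$\bn$ is bounded below near $\Omega$. Hence, on $\Omega$,
\[
 \|w-w_1\|_{H^1}+\|\nabla r\|_{L^2\cap L^\infty}\le C\delta,\qquad
 |r|\le C\delta\jx^{1/4},
\]
the last by \eqref{morrey}. On $\Omega\setminus B_{R_0}$ the gradient
$\nabla(w_1/Q)=\nabla r/Q-r\nabla Q/Q^2$ is therefore $O(\delta)$ in
$L^2\cap L^\infty$. There
\[
 \big||w_1/Q|-1\big|\le2|w-w_1|+4\big||w|^2-|Q|^2\big|,
\]
so $|w_1/Q|-1$ is $O(\delta)$ in $L^2$. By the gradient bound it is $O(\delta)$
uniformly. Also $w_1/Q=1+O(\delta)$ on $B_{2R_0}\setminus B_{R_0}$, so this quotient
has degree zero. Thus $w_1/Q=\varrho e^{i\vartheta}$, with $\vartheta=O(\delta)$ on
that annulus. Put $\theta=\chi\vartheta$ and
\[
 z=e^{-i\theta}(w-w_1)+(e^{-i\theta}w_1-Q).
\]
The second term is $O(\delta)$ in $C^1(B_{2R_0})$ and equals $(\varrho-1)Q$ outside.
The bounds follow, using \eqref{morrey} again for $\theta$.
\end{proof}

Put $\zeta=i\theta Q+z$. We extend it to $\R^d$ as follows. Let $r$ now be the distance
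to the center of $\phi$, and let $\bar\theta(r)$ be the mean of $\theta$ on the sphere
of radius $r$. Set
\[
 \tilde\theta=\phi\theta-\int_0^r\phi'(r')\bar\theta(r')\,dr',\qquad
 \tilde z=\phi z,\qquad \tilde\zeta=i\tilde\theta Q+\tilde z .
\]
This pair agrees with $(\theta,z)$ on $\Omega_0$. We have
$\nabla\tilde\theta=\phi\nabla\theta+(\theta-\bar\theta)\nabla\phi$ and
$|\nabla\phi|\le\varepsilon/r$. Poincar\'e's inequality on spheres gives
\begin{equation}\label{ext}
 \|\nabla\tilde\theta-\phi\nabla\theta\|_2\le C\varepsilon\delta,\qquad
 \|\tilde\theta\|_\infty\le C\delta h^{-1/4},\qquad \|\tilde\zeta\|_X\le C\delta .
\end{equation}

Let $f$ be one of the densities $\eta$, $\eta^2$, $j_k$, $\tau_{kl}$. By gauge
invariance $f(w)$ is a polynomial in $z,\nabla z,\nabla\theta$ on $\Omega$. Write
$f(w)=f_0+f_1+f_2+f_3$, collecting the terms of degree $0$, $1$, $2$ and at least $3$.
Then $f_0=f(Q)$ and $f_1=f'(Q)\zeta$. Lemma~\ref{lem:coord} and the embedding
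$H^1\subset L^4$ give, on $\Omega$ and uniformly in $\varepsilon$,
\begin{equation}\label{taylor}
 \|\jx^{1/2}f_0\|_2\le C,\qquad\|f_1\|_2\le C\delta,\qquad
 \|f_2\|_1\le C\delta^2,\qquad\|f_3\|_1\le C\delta^3 .
\end{equation}
In particular, for $F$ supported in $\Omega$,
\begin{equation}\label{crude}
 \Big|\int Ff(w)\Big|\le C\big(\|\jx^{-1/2}F\|_2+\delta\|F\|_2+\delta^2\|F\|_\infty\big).
\end{equation}
Define the functionals $T'_{kl}\zeta=\int\tau_{kl}'(Q)\zeta$ and
$M'\zeta=\int(\eta^2)'(Q)\zeta$. They belong to $X_*^N$.

\begin{lemma}\label{lem:freeze}
Let $F$ be bounded, with $|F(x)-F(0)|\le Ch|x|$ on $\Omega$. Then
\begin{align*}
 \int_\Omega F\tau_{kl}(w)&=F(0)(T_{kl}+T_{kl}'\tilde\zeta)+O(\delta^2+h),\\
 \int_\Omega F\eta(w)^2&=F(0)(M+M'\tilde\zeta)+O(\delta^2+h).
\end{align*}
If $F$ is also a divergence-free field with compact support in $\Omega$, then
\[
 \int F\cdot j(w)=F(0)\cdot(p_\lambda+P'\tilde\zeta)+O(\delta^2+h),\qquad
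 p_\lambda=P(Q).
\]
In each case the error is $O(h)$ in the term of degree zero and $O(\sqrt h\,\delta)$ in
the term of degree one. Finally
\begin{equation}\label{outside}
 \int_{\Omega^c}\bn|\nabla w|^2+\bn^2\eta(w)^2\le C(\delta^2+h).
\end{equation}
\end{lemma}

\begin{proof}
For $f=\tau_{kl}$ or $\eta^2$, the term $f_0$ is quadratic in $(\nabla Q,\eta(Q))$ and
$f_1$ contains one such factor. Hence
\[
 \|\jx f_0\|_1\le C,\qquad\|\jx^{1/2}f_1\|_1\le C\delta,
\]
and the same holds for the extended pair. We use $|F-F(0)|\le Ch|x|$ against $f_0$ and
$|F-F(0)|\le C(h|x|)^{1/2}$ against $f_1$. The same bounds control the tails outside
$\Omega_0$. For the current,
\[
 j_0=\mathsf p+\nabla\theta_Q,\qquad
 j_1=2\Im(\bar z\nabla Q)-\eta(Q)\nabla\theta+\nabla\big(\theta+\Im(\bar Qz)\big).
\]
The gradients integrate to zero against $F$. The other terms obey the two weighted
bounds, since $\mathsf p=-\eta(Q)\nabla\theta_Q$ outside a ball. Estimate
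\eqref{outside} follows from the definition of $\delta$ and the tail bound for $Q$.
\end{proof}

\subsection{The fitted parameters}
We now choose $a$, $\gamma$ and $\lambda=(m,\xi)$ so that
\begin{equation}\label{fit}
 m=\bn(t,a),\qquad\xi=m\,p(t),\qquad\Theta(w)=0,
\end{equation}
where $\Theta$ is formed with $Q=\Phi_\lambda$. Define
\[
 \nu=\dot a-c-\bU(t,a),\qquad\DD=\EE-H_0(m,\xi),
\]
and let $H_h$ be the Hamiltonian \eqref{ode} with $(n_h,U_h)$ in place of $(n,U)$.

\begin{proposition}\label{prop:mod}
For small $\delta_0$ and $h$, the conditions \eqref{fit} can be met at $t=0$ with
\begin{equation}\label{init}
 \delta+|a-A(0)/h|+|\xi-\Xi(0)|\le C(\delta_0+h).
\end{equation}
The parameters continue as $C^1$ functions while $\delta$ is small, $\lambda$ is
interior to $\Lambda$ and $|ha-A|<r_0$. They satisfy
\begin{equation}\label{small}
 |P'\tilde\zeta|+|\Theta'\tilde\zeta|\le C(\delta^2+h),\qquad
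 |\nu|\le C(\delta+h),\qquad|\dot\lambda|\le Ch,
\end{equation}
and
\begin{equation}\label{system}
 \frac1h\frac d{dt}\begin{pmatrix}ha\\ \xi\\ \DD\end{pmatrix}
 =\begin{pmatrix}\partial_\xi H_h\\-\partial_yH_h\\0\end{pmatrix}
 +\mathsf C\begin{pmatrix}\nu\\T'\tilde\zeta\\M'\tilde\zeta\end{pmatrix}
 +O(\delta^2+h).
\end{equation}
Here $H_h$ and the matrix $\mathsf C$ are evaluated at $(ht,ha,\xi)$, and $\mathsf C$ is
bounded together with its first derivatives.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:freeze} around the reference profile at $t=0$, with $F=Z_i$. It
gives $p(0)=\Xi(0)/n(0,A(0))+O(\delta_0+h)$. The first two conditions in \eqref{fit}
determine $\lambda$ as a function of $(t,a)$ with $\partial_a\lambda=O(h)$. Place the
translation on the smooth test functions in \eqref{theta}. Then $\Theta(w)$ is $C^1$ in
$(t,a,\gamma)$, by Proposition~\ref{prop:flow}. Its Jacobian in $(a,\gamma)$ is close to
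$\Theta'$ on the symmetry directions. The implicit function theorem gives \eqref{init}
and the continuation.

Since $p=P(Q)$, Lemma~\ref{lem:freeze} and \eqref{pdef} give
$P'\tilde\zeta=O(\delta^2+h)$. On the support of $\omega$ we have $w=Q+\tilde\zeta$, so
$\Theta'\tilde\zeta=O(\delta^2)$.

Test \eqref{current} against $Z=Z_i$. The gradient term drops out, and
\[
 \dot p_i=\int\big[\partial_tZ+\partial_l(\bU_lZ-Z_l\bU)\big]\cdot j
 +\bn\,\partial_l(Z_k/\bn)\,\tau_{kl}-\tfrac12\eta^2Z\cdot\nabla\bn ,
\]
where in this display $Z_k,Z_l$ are the components of $Z$, and the time derivative is
taken in the laboratory frame. The field in brackets is divergence free. Every
coefficient is $h$ times a smooth function of the slow variables, and $Z=\mathbf e_i$
near $a$. We apply Lemma~\ref{lem:freeze} to this identity and to \eqref{energy}. Put
$\hat T=T+T'\tilde\zeta$ and $\hat M=M+M'\tilde\zeta$, and evaluate the slow derivatives
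of $n_h,U_h$ at $(ht,ha)$. Then
\begin{align*}
 h^{-1}\dot p_i&=p_i\dv U_h-p_l\,\partial_iU_{h,l}-m^{-1}\hat T_{il}\,\partial_ln_h
 -\tfrac12\hat M\,\partial_in_h+O(\delta^2+h),\\
 h^{-1}\dot\EE&=-m\,\hat T_{kl}\,\partial_kU_{h,l}-\tfrac12m^2\hat M\dv U_h+O(\delta^2+h),\\
 h^{-1}\dot m&=-m\dv U_h+(c+\nu)\cdot\nabla n_h .
\end{align*}
The last line is the continuity equation of the background. In particular
$|\dot\lambda|\le Ch(1+|\nu|)$.

By \eqref{mass}, on the support of $\omega$,
\[
 \partial_t|w|^2=\nu\cdot\nabla|w|^2-\dv\big(j(w)+c\,\eta(w)\big)+O_{L^1}(h).
\]
The divergence vanishes for $w=Q$. Differentiating $\Theta_k(w)=0$ for $1\le k\le d$
therefore gives $|\nu|\le C(\delta+h+|\dot\lambda|)$. This proves \eqref{small}.

The three displayed rates are affine in $(\nu,T'\tilde\zeta,M'\tilde\zeta)$, with smooth
coefficients. It remains to compute their constant terms. By \eqref{ident} the first row
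of \eqref{system} is $\dot a=c+U_h+\nu$. In $\dot\xi=\dot mp+m\dot p$, the terms with
$\dv U_h$ cancel. So do the terms with $(c\cdot\nabla n_h)p$, by the formula for $T$.
What remains in $h^{-1}\dot\xi_i$ is
\[
 -\big(E_\lambda-c\cdot p+\tfrac12mM\big)\partial_in_h-\xi_l\,\partial_iU_{h,l}
 =-\partial_{y_i}H_h .
\]
Consequently the constant term of $h^{-1}\frac d{dt}H_0(m,\xi)$ is
\[
 -m\,\partial_mH_0\,\dv U_h-c_k(\partial_kU_{h,l})\,\xi_l ,
\]
as in \eqref{exchange}. By \eqref{ident} and the symmetry of $T$, this is also the
constant term of $h^{-1}\dot\EE$. The last row follows.
\end{proof}

\section{The modulated energy}\label{sec:coer}
\begin{proposition}\label{prop:coer}
Fix $\varepsilon$ sufficiently small. There are $\kappa_2,C>0$ such that, under
\eqref{fit} and for small $\delta$ and $h$,
\[
 \kappa_2\delta^2-Ch\le\DD\le C(\delta^2+h).
\]
\end{proposition}

\begin{proof}
Lemma~\ref{lem:freeze} gives $\DD=mE_m'\tilde\zeta+O(\delta^2+h)$. Since
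$E_m'=c\cdot P'$, the upper bound follows from \eqref{small}.

For the lower bound we write $C_\varepsilon$ for constants depending on $\varepsilon$,
and take $h$ small in terms of $\varepsilon$. Let
$e(w)=\frac12\bn|\nabla w|^2+\frac12\bn^2\eta(w)^2$. By \eqref{pdef},
\[
 \DD=\int(1-\phi^2)e(w)+\Big[\int\phi^2e(w)-mc_i\,Z_i\cdot j(w)\Big]
 -m(E_\lambda-c\cdot p).
\]
Expand the bracket by degree. By Lemma~\ref{lem:freeze}, the part of degree zero
cancels the last term up to $C_\varepsilon h$. The part of degree one is
$m(E_m'-c\cdot P')\tilde\zeta=0$, up to $C_\varepsilon\sqrt h\,\delta$. The part of
degree at least three is $O(\delta^3)$.

In the quadratic part replace $\bn$ by $m$ and $Z_i$ by $\phi^2\mathbf e_i$. By
\eqref{taylor} this costs $C\varepsilon\delta^2$. We obtain the integral of
$\frac m2\phi^2$ times the integrand of $\LL$ in \eqref{hess}. Since
$|\nabla\phi|\le C_\varepsilon h$, we may move $\phi$ onto $z$ and $\nabla\theta$. By
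\eqref{ext} we may then replace $\phi\nabla\theta$ by $\nabla\tilde\theta$. So the
quadratic part is $\frac m2\LL(\tilde\zeta)+O(\varepsilon\delta^2)$.
Lemma~\ref{lem:linear}(ii) and \eqref{small} now give
\begin{equation}\label{lower}
 \DD\ge\int(1-\phi^2)e(w)+\tfrac12m\kappa_0\|\tilde\zeta\|_X^2-C\varepsilon\delta^2
 -C_\varepsilon(h+\sqrt h\,\delta+\delta^3).
\end{equation}

It remains to bound $\delta^2$ by the two positive terms. Split the first integral in
\eqref{dist} with the weights $1-\phi^2$ and $\phi^2$. The first piece is at most
$4\int(1-\phi^2)e(w)+C_\varepsilon h$, by the tail bound for $Q$. For the second piece
we use
\begin{align*}
 \nabla(w-Q)&=e^{i\theta}\big[\nabla\zeta+iz\nabla\theta+(1-i\theta-e^{-i\theta})\nabla Q\big],\\
 |w|^2-|Q|^2&=2\Re(\bar Q\zeta)+|z|^2 .
\end{align*}
The nonlinear terms are $O(\delta^2)$ in $L^2(\Omega)$, because
$\theta^2\le C\delta^2\jx^{1/2}$. Next, $\phi\Re(\bar Q\zeta)=\Re(\bar Q\tilde\zeta)$ and
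\[
 \phi\nabla\zeta-\nabla\tilde\zeta=-z\nabla\phi+iQ(\phi\nabla\theta-\nabla\tilde\theta)
 +i(\phi\theta-\tilde\theta)\nabla Q .
\]
The last term vanishes on $\Omega_0$, so its $L^2$ norm is at most
$C_\varepsilon\delta h^{-1/4}h^{1/2}$. By \eqref{ext} the whole expression is
$O(\varepsilon\delta)$ in $L^2$. Finally $w-Q=\tilde\zeta$ on $B_1$. Altogether
\[
 \delta^2\le4\int(1-\phi^2)e(w)+C\|\tilde\zeta\|_X^2+C\varepsilon^2\delta^2+C\delta^4
 +C_\varepsilon h .
\]
Insert this in \eqref{lower}. Choose $\varepsilon$ small, then $\delta$ small, and apply
Young's inequality to $\sqrt h\,\delta$.
\end{proof}

From now on $\varepsilon$ is fixed.

\section{Averaging of the linear errors}\label{sec:corr}
The linear terms in \eqref{system} have size $\delta$. Used directly, this bound would
allow $\delta$ to grow linearly in the slow time. The next result removes these terms.

\begin{proposition}\label{prop:corr}
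Let $\mathsf L(t)$ be a component of $(\nu,T'\tilde\zeta,M'\tilde\zeta)$. On the interval
of Proposition~\ref{prop:mod} there is a $C^1$ function $\Gamma(t)$ with
\[
 |\Gamma|\le C(1+h^{-1/2}\delta),\qquad|\dot\Gamma-\mathsf L|\le C(\delta^2+h).
\]
\end{proposition}

\begin{proof}
Write $\mathsf L=\ell(\tilde\zeta)-b\cdot\nu$. Here $(\ell,b)$ is $(0,-\mathbf e_k)$,
$(T'_{kl},0)$ or $(M',0)$. Let $g\in X^N$ solve \eqref{bordered} with these data and
$b'=0$. By \eqref{small},
\begin{equation}\label{geq}
 \LL(g,\tilde\zeta)=\ell(\tilde\zeta)+O(\delta^2+h),\qquad P'g=b .
\end{equation}
Adding a multiple of $iQ$ does not affect \eqref{geq}. So we may assume
$g=i\vartheta Q+z_g$ with $\vartheta\in\dot\HH^N$ and $z_g\in\HH^N$. All the objects
below are smooth in $x$ and $\lambda$, with uniform bounds, by
Proposition~\ref{prop:branch}.

\emph{The generator.}
Let $W\in\dot\HH^{N+1}$ be the vector field with
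$\nabla W=2\nabla^2\Delta^{-1}\Re(\bar Qz_g)$. Then $\dv W=2\Re(\bar Qg)$. Put
\begin{gather*}
 Y=\frac{\chi W}\rho,\qquad\alpha=\frac\chi\rho\big(\Im(\bar Qg)-Y\cdot j(Q)\big),\\
 g_0=g-i\alpha Q-Y\cdot\nabla Q-\tfrac12(\dv Y)Q .
\end{gather*}
Then $\alpha,Y\in\dot\HH^N$. We have $\Re(\bar Qg_0)=\frac12\dv((1-\chi)W)$, and
$\Im(\bar Qg_0)=0$ where $\chi=1$. Thus $g_0$ is supported in $\overline{B_{2R_0}}$, and
\begin{equation}\label{zero}
 \langle g_0,Q\rangle=0 .
\end{equation}
Let $\chi_h(x)=\chi_0(hx)$, where $\chi_0\in C_c^\infty(B_{r_0})$ equals one on
$B_{r_0/2}$. Set $\alpha_h=\chi_h\alpha$, $Y_h=\chi_hY$ and
\[
 g_h=i\alpha_hQ+Y_h\cdot\nabla Q+\tfrac12(\dv Y_h)Q+g_0 .
\]
Since $|\nabla\chi_h|\le C\jx^{-1}$, both $\alpha_h$ and $Y_h$ are bounded in
$\dot\HH^N$ uniformly in $h$. The difference $g-g_h$ has a splitting that is bounded in
the weighted norms and supported in $|x|\ge r_0/(2h)$. Hence
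\begin{equation}\label{trunc}
 \|g-g_h\|_X\le C\sqrt h .
\end{equation}

\emph{The functional.}
For $w$ near the phase orbit of $Q$ let $\gamma(w)=\arg\int\omega\bar Qw$, and define
\[
 \Gamma_\lambda(w)=\int\big(Y_h\cdot j(w)-\alpha_h\eta(w)\big)+\Gamma_0(w),\qquad
 \Gamma_0(w)=-2\big\langle ig_0,e^{-i\gamma(w)}w\big\rangle .
\]
This functional is invariant under constant changes of phase. By \eqref{zero} the
variation of $\gamma(w)$ does not contribute at $Q$, so $\nabla\Gamma_0(Q)=-2ig_0$. The
integral has gradient $2\alpha_hw-2iY_h\cdot\nabla w-i(\dv Y_h)w$. Therefore
\begin{equation}\label{grad}
 \nabla\Gamma_\lambda(Q)=-2ig_h .
\end{equation}
Put $\Gamma(t)=\Gamma_{\lambda(t)}(v(t,a(t)+\cdot))$. The functions $\alpha_h,Y_h$ and
their $\lambda$ derivatives are bounded, and their $L^2$ norms are $O(h^{-1/2})$. By
\eqref{crude},
\[
 |\Gamma_\lambda(w)|+|\partial_\lambda\Gamma_\lambda(w)|\le C(1+h^{-1/2}\delta).
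\]
This is the first assertion. Since $\dot\lambda=O(h)$, it also shows that the motion of
$\lambda$ contributes $O(h+\sqrt h\,\delta)=O(\delta^2+h)$ to $\dot\Gamma$.

\emph{The variable coefficients.}
In the moving frame, and up to a rotation of the phase that $\Gamma_\lambda$ ignores,
\eqref{veq} reads
\begin{gather*}
 w_t=-\tfrac i2\nabla\cS(w)+\nu\cdot\nabla w+\mathcal R,\\
 \mathcal R=-(\bU-\bU(t,a))\cdot\nabla w+\frac{i\nabla\bn}{2\bn}\cdot\nabla w
 +i(\bn-m)\eta(w)w .
\end{gather*}
On $B_{2R_0}$ the term $\mathcal R$ is $O(h)$ in $L^2$, so it contributes $O(h)$ to the
derivative of $\Gamma_0$. For the integral in $\Gamma_\lambda$ we use \eqref{mass} and
\eqref{current}. Subtract from them the same laws with the coefficients frozen at $a$.
After integration by parts, the difference is a sum of terms $\int Ff(w)$ with $F$
supported in $\Omega_0$ and
\[
 |F|\le Ch\big(|\alpha_h|+|Y_h|\big)
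 +Ch\jx\big(|\nabla\alpha_h|+|\nabla Y_h|+|\nabla^2Y_h|\big).
\]
Thus $\|\jx^{-1/2}F\|_2\le Ch$, $\|F\|_2\le C\sqrt h$ and $\|F\|_\infty\le C$. By
\eqref{crude} these terms are $O(\delta^2+h)$.

\emph{The frozen flow.}
We have shown that $\dot\Gamma=\mathcal A(w)+\nu_l\mathcal B_l(w)+O(\delta^2+h)$, where
\begin{align*}
 \mathcal A(w)&=\int\nabla\alpha_h\cdot(j+c\eta)+\partial_lY_{h,k}(\tau_{kl}-c_lj_k)\\
 &\qquad-\int\Big[m(\eta-\tfrac12\eta^2)\dv Y_h-\tfrac14\eta\,\Delta\dv Y_h\Big]
 +\mathcal A_0(w),\\
 \mathcal B_l(w)&=\int\big(\eta\,\partial_l\alpha_h-\partial_lY_h\cdot j\big)
 +\mathcal B_{0,l}(w).
\end{align*}
The terms $\mathcal A_0,\mathcal B_0$ come from $\Gamma_0$. They are smooth functions of
$w$ near $Q$ in $H^1(B_{2R_0})$, where $w=Q+\zeta+O(\delta^2)$. In the integrals, only
derivatives of $\alpha_h$ and $Y_h$ occur, and these are bounded in $L^2\cap L^\infty$
uniformly in $h$. So \eqref{taylor} gives
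\[
 \mathcal A(w)=\mathcal A(Q)+\mathcal A'(Q)\tilde\zeta+O(\delta^2),\qquad
 \mathcal B(w)=\mathcal B(Q)+O(\delta).
\]
For smooth $w$, by their definitions,
\[
 \mathcal A(w)=\big\langle\tfrac i2\nabla\Gamma_\lambda(w),\nabla\cS(w)\big\rangle,\qquad
 \mathcal B_l(w)=\langle\nabla\Gamma_\lambda(w),\partial_lw\rangle .
\]
Since $\nabla\cS(Q)=0$, identity \eqref{grad} yields
\[
 \mathcal A(Q)=0,\qquad\mathcal A'(Q)=\LL(g_h,\cdot),\qquad\mathcal B(Q)=-P'g_h .
\]
Using \eqref{trunc} and $|\nu|\le C(\delta+h)$, we conclude that
\[
 \dot\Gamma=\LL(g,\tilde\zeta)-\nu\cdot P'g+O(\delta^2+h).
\]
By \eqref{geq} this is $\mathsf L+O(\delta^2+h)$.
\end{proof}

\section{Orbital control and comparison of trajectories}\label{sec:close}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\delta_*>0$ so small that all the preceding results apply, with room to spare,
when $h$ is small and
\begin{equation}\label{boot}
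 \delta+|ha-A|+|\xi-\Xi|\le\delta_* .
\end{equation}
By \eqref{init} this holds strictly at $t=0$ if $\kappa$ is small. Work on the maximal
subinterval of $[0,T_h]$ on which the fit exists and \eqref{boot} holds.

Let $\boldsymbol\Gamma$ be the vector of correctors given by
Proposition~\ref{prop:corr}, and put
\[
 (\tilde y,\tilde\xi,\tilde\DD)^T=(ha,\xi,\DD)^T-h\,\mathsf C\,\boldsymbol\Gamma .
\]
The correction is $O(h+\sqrt h\,\delta)$, and $\frac d{dt}\mathsf C=O(h)$. In the slow
time $s=ht$, equation \eqref{system} becomes
\begin{equation}\label{closed}
 \frac d{ds}(\tilde y,\tilde\xi)=(\partial_\xi H_h,-\partial_yH_h)(s,ha,\xi)+O(\delta^2+h),
 \qquad\frac d{ds}\tilde\DD=O(\delta^2+h).
\end{equation}
By Proposition~\ref{prop:coer} and Young's inequality, $\tilde\DD+C_1h$ is comparable to
$\delta^2+h$ for a large fixed $C_1$. Gronwall's inequality and \eqref{init} give
\[
 \delta^2+h\le C\sigma^2e^{Cs},
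\]
which is \eqref{main1}.

The Hamiltonian vector fields of $H_h$ and $H$ differ by $O(h)$ near the orbit, and the
latter is uniformly Lipschitz there. Subtracting \eqref{ode} from \eqref{closed} shows
that $D=|\tilde y-A|+|\tilde\xi-\Xi|$ satisfies
\[
 D(s)\le C(\delta_0+h)+C\int_0^s\big(D(s')+\sigma^2e^{Cs'}\big)\,ds' .
\]
We have $\sigma^2\le2(\delta_0+h)$, so Gronwall's inequality gives \eqref{main2}.

Finally decrease $\kappa$ so that $C\kappa\le\frac12$. For $s\le\kappa\log(1/\sigma)$ the
left side of \eqref{boot} is then at most $C\sigma^{1/2}$. This is less than $\delta_*/2$
when $\sigma\le\kappa$ and $\kappa$ is small. The left side of \eqref{boot} is continuous
in time, so Proposition~\ref{prop:mod} extends the fit to all of $[0,T_h]$.
\end{proof}

\section{Planar vortex pairs}\label{sec:pairs}
We recall the results of Chiron and Pacherie, rescaled by $x\mapsto\sqrt2\,x$ to match
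\eqref{tw}. Fix a unit vector $\mathbf e\in\R^2$. For small $\mathsf c>0$ they construct a
wave $Q^{\mathsf c}$ with velocity $\mathsf c\,\mathbf e$ and two vortices at distance
asymptotic to $1/\mathsf c$ \cite{CP1}. It has the following properties; see
\cite[Theorem~1.1, Proposition~1.2, Corollaries~1.6 and~1.7]{CP2}, in the numbering of
the arXiv version.
\begin{itemize}
\item[(a)] The map $\mathsf c\mapsto Q^{\mathsf c}-1$ is $C^1$ into
$\{f\in L^3:\nabla f\in L^2\}$. The energy and momentum are $C^1$, and
$P=\mathsf P(\mathsf c)\mathbf e$ with $\mathsf P\sim2\pi/\mathsf c$. For
$g=\partial_{\mathsf c}Q^{\mathsf c}$ one has
$\langle Lg,g\rangle=\mathsf P'(\mathsf c)<0$.
\item[(b)] If $\zeta\in H^1$ and $\langle\zeta,i\mathbf e\cdot\nabla Q^{\mathsf c}\rangle=0$,
then $\langle L\zeta,\zeta\rangle\ge0$.
\item[(c)] If $\zeta\in X$, $\int|\eta(Q^{\mathsf c})||\zeta|^2<\infty$ and $L\zeta=0$, then
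$\zeta$ is a combination of $\partial_1Q^{\mathsf c}$ and $\partial_2Q^{\mathsf c}$.
\end{itemize}
By \cite{CP3}, for large momentum these waves are exactly the minimizers of the energy at
fixed momentum, up to translation and phase.

\begin{proof}[Proof of Corollary~\ref{cor:pairs}]
By (a), the waves with all directions $\mathbf e$ are parametrized by their momenta
$|q|>q_*$. Also by (a), $\nabla Q$ is continuous in $L^2$, $Q$ is continuous locally, and
the energy is continuous. So $\eta(Q)$ is weakly continuous in $L^2$ with continuous norm.
This gives the continuity required in Definition~\ref{def}.

Fix $Q=Q^{\mathsf c}$. By (b) and density, $\LL\ge0$ on the kernel of $\mathbf e\cdot P'$
in $X$. Suppose that $P'\zeta=0$ and $\LL(\zeta)=0$. Then $\zeta$ minimizes $\LL$ on that
kernel, so $\LL(\zeta,\cdot)=\mu\,\mathbf e\cdot P'$ for some $\mu\in\R$.

Differentiating \eqref{tw} gives $Lg=-2i\mathbf e\cdot\nabla Q$. By this equation, (a) and
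\eqref{decay}, $(-\Delta+4)\Re(\bar Qg)\in L^2$. Hence $g\in X$ and
$\LL(g,\cdot)=\mathbf e\cdot P'$. Since $g\in L^3$, its cutoffs converge to it in $X$. So
$\mathbf e\cdot P'g=\langle Lg,g\rangle=\mathsf P'(\mathsf c)$. It follows that
\[
 0=\mathbf e\cdot P'\zeta=\LL(g,\zeta)=\mu\,\mathsf P'(\mathsf c),
\]
and $\mu=0$. By Lemma~\ref{lem:linear}(i), $\zeta\in X^N$. After subtracting a multiple of
$iQ$ we have $\jx^{-1/2}\zeta\in L^2$, and (c) applies. Thus $Q$ is nondegenerate.
\end{proof}

\smallskip\noindent\emph{Further questions.}\enspace
Nondegeneracy along the whole planar branch would extend Corollary~\ref{cor:pairs} to
orbits on which the two vortices merge into a density depression, as observed in
\cite{BR}. Theorem~\ref{thm:main} itself is insensitive to such a change in the zero set.
We do not claim that the rate $\sqrt h$ in \eqref{main1} is sharp for $d\ge2$, and we have
not identified the emitted sound. In the trap the constants degenerate at the
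Thomas--Fermi edge, and the motion of a wave that reaches the edge is not described here.

\end{document}
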